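\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1: #2.}\par\nopagebreak\smallskip}

\title{A Symplectic Fourfold and a Symplectic Sixfold with\\
Isolated Singularities and No Fibered Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is not known whether every hyper-K\"ahler manifold deforms to one with a Lagrangian fibration. We show that this fails in dimensions four and six once we allow finitely many singular points whose links are simply connected rational homology spheres. Our two examples are factorial, have simply connected smooth locus, and have second Betti number three. The sixfold comes from the ternary Golay code. It has $540$ singular points, all modelled on the minimal nilpotent orbit of $G_2$, and the simple group $\PSU_4(3)$ acts on it and permutes these points transitively.
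\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The main approach to classifying hyper-K\"ahler manifolds is to deform a given manifold until it has a Lagrangian fibration, and then to reconstruct it from the fibers. For fourfolds, Markushevich \cite{Mk} treated fibrations by Jacobians. Kamenova \cite{Ka} treated fibrations by products of elliptic curves, under genericity hypotheses. In both cases the fourfold is birational to the Hilbert square of a K3 surface.

This approach has recently advanced a great deal. Proofs of the SYZ conjecture and of the statement that the base is a projective space appear in \cite{EM,OA}. Manifolds with $b_2=23$ are classified in \cite{FWZ} in dimensions $4$, $6$ and at least $20$, and a classification for $b_2\geq5$ is outlined in \cite{Rep}. All of this starts from a rational class that is isotropic for the Beauville--Bogomolov form. Such a class always exists if $b_2\geq5$. It never exists if $b_2=3$, because the form is then positive definite. The remaining question is whether manifolds without an isotropic class exist.

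Among singular varieties it is easy to make $b_2$ small by taking quotients. For example, there is an orbifold fourfold with $b_2=3$ which is a quotient of a manifold of $K3^{[2]}$ type \cite{FM}. The missing classes reappear on the cover. Fourfolds with $b_2=4$ and non-quotient singularities are constructed in \cite{DKPW}. We consider singular varieties that are much closer to manifolds.

Call a symplectic singularity \emph{mild} if it is isolated and its link is a simply connected rational homology sphere. A projective variety with mild singularities is locally factorial and satisfies rational Poincar\'e duality. Its finite covers which are \'etale in codimension one are \'etale. In particular, no singular point of an orbifold is mild. Our main result is the following.

\begin{thm}\label{main}
For $n=2$ and $n=3$ there is a projective irreducible symplectic variety $Y$ of dimension $2n$ with the following properties.
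\begin{enumerate}
\item[\rm (1)] The smooth locus of $Y$ is simply connected and all singularities of $Y$ are mild. There are $25$ singular points if $n=2$. There are $540$ if $n=3$, each analytically isomorphic to the vertex of the closure of the minimal nilpotent orbit of $G_2$.
\item[\rm (2)] $b_2(Y)=3$. The variety $Y$ has no smoothing and no crepant resolution, and no locally trivial deformation of $Y$ has a Lagrangian fibration.
\item[\rm (3)] If $n=3$, the simple group $\PSU_4(3)$, of order $3265920$, acts faithfully and symplectically on $Y$. The action on the singular points is transitive, with stabilizer $\PSU_3(3)$.
\end{enumerate}
\end{thm}

We do not settle the question for smooth manifolds. The theorem shows that a proof of the inequality $b_2\geq4$ has to distinguish a smooth point from a mild singularity.

The varieties are abelian covers of contractions of manifolds of $K3^{[n]}$ type. We contract five configurations of type $A_4$ when $n=2$, and ten of type $A_2$ when $n=3$. The idea of building covers from the code attached to such a configuration comes from Kummer surfaces and from Barth's K3 surfaces with nine cusps \cite{Ba}. Ten cusps on K3 surfaces in positive characteristic are studied in \cite{SZ}. The closest construction in higher dimension is Floccari's \cite{Fl}, in which a sixfold of generalized Kummer type is a $(\Z/2)^5$-cover of a contraction of a manifold of $K3^{[3]}$ type; see also \cite{FF}. To show that our covers acquire no new classes, we use the fact that $c_2$ lies in $\Sym^2H^2$ for these two deformation types. This condition is studied by Beckmann and Song \cite{BS}.

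The construction of the sixfold exhibits only a group of automorphisms of order $81\cdot360$. The other symmetries come from a birational map between a cyclic quotient of $Y$ and a quotient of an abelian sixfold.

\section{Preliminaries}

We work over $\C$. A finite cover of normal varieties is \emph{quasi-\'etale} if it is \'etale in codimension one.

\begin{defn}
A normal projective variety $Y$ is \emph{symplectic} if $Y^\reg$ carries a holomorphic symplectic form $\sigma$ which extends to a resolution. It is \emph{irreducible symplectic} if, on every connected quasi-\'etale cover, the algebra of reflexive differential forms is generated by $\sigma$.
\end{defn}

\begin{thm}[\cite{HP,GGK,BL,Na}]\label{general}\leavevmode
\begin{enumerate}
\item[\rm (1)] A projective symplectic variety has a quasi-\'etale cover which is a product of an abelian variety, Calabi--Yau varieties and irreducible symplectic varieties.
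\item[\rm (2)] An irreducible symplectic variety $Y$ of dimension $2n$ is simply connected, and $\chi(\mathcal O_Y)=n+1$.
\item[\rm (3)] For such $Y$, the space $H^2(Y,\R)$ carries a form $q$ of signature $(3,b_2-3)$ satisfying the Fujiki relation $\int x^{2n}=c\,q(x)^n$ with $c>0$. The periods of the small locally trivial deformations of $Y$ fill an open subset of the quadric $q=0$.
\item[\rm (4)] If $Y$ is moreover $\Q$-factorial and terminal, all its small deformations are locally trivial.
\end{enumerate}
\end{thm}

Let $M$ be a projective manifold of $K3^{[n]}$ type. Its lattice $H^2(M,\Z)$ is the orthogonal complement of a vector $v$ of square $2n-2$ in the Mukai lattice, the even unimodular lattice of signature $(4,20)$. A prime divisor of negative square is called \emph{exceptional}. Let $\mathcal F_M$ be the part of the positive cone on which all exceptional prime divisors are positive.

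\begin{thm}[Markman, {\cite[Sections 1, 6 and 9]{Ma}}]\label{markman}\leavevmode
\begin{enumerate}
\item[\rm (1)] If $E$ is an exceptional prime divisor, then $2E/(E,E)$ pairs integrally with $H^2(M,\Z)$. The reflections in these divisors generate a discrete group $\mathcal W$ with fundamental chamber $\mathcal F_M$.
\item[\rm (2)] If $e$ is an integral $(1,1)$-class with $(e,e)=-2$ and $(e,H^2(M,\Z))=\Z$, then $e$ or $-e$ is effective.
\item[\rm (3)] Let $M'$ be another such manifold. Let $\psi:H^2(M',\Z)\to H^2(M,\Z)$ be a Hodge isometry which preserves positive cones and extends to the Mukai lattices. Then $\psi(\mathcal F_{M'})$ is a chamber of $\mathcal W$. If $u\in\mathcal W$ maps it to $\mathcal F_M$, then $u\psi$ is induced by a birational map.
\end{enumerate}
\end{thm}

Let $q^\vee\in H^4(M,\Q)$ be the image of the dual form, regarded as an element of $\Sym^2H^2(M,\Q)$. For $n=2,3$ the class $c_2(M)$ is a multiple of $q^\vee$; see \cite{BS}. The Fujiki constants of $c_2$ and $q^\vee$ are $30$ and $25$ for $n=2$, and $108$ and $81$ for $n=3$. Thus
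\begin{equation}\label{c2}
c_2(M)=\tfrac65\,q^\vee\quad(n=2),\qquad\qquad c_2(M)=\tfrac43\,q^\vee\quad(n=3).
\end{equation}

We describe our contractions by means of Bridgeland stability. Let $S$ be a projective K3 surface, and let $\Omega$ be a vector of its complexified algebraic Mukai lattice. Assume that the real and imaginary parts of $\Omega$ are rational and span a positive plane, and that $\Omega$ is not orthogonal to any algebraic class of square $-2$. After possibly replacing $\Omega$ by $\bar\Omega$, there is a stability condition $\tau$ in the distinguished component with central charge $(\Omega,-)$ \cite{Br}.

\begin{thm}[\cite{BM1,BM2,AHH,AS,Da}]\label{moduli}
Every primitive algebraic class of square at least $-2$ is the class of a $\tau$-semistable object. Let $v$ be such a class, with $v^2=2n-2>0$ and $(\Omega,v)$ real.
\begin{enumerate}
\item[\rm (1)] The polystable objects of class $v$ form a proper algebraic space $X$, which we take reduced. For a general stability condition near $\tau$, the moduli space $M$ is a projective manifold of $K3^{[n]}$ type with $H^2(M,\Z)\cong v^\perp$. There is a morphism $\rho:M\to X$ which is an isomorphism over the stable locus. One of the classes $\pm\operatorname{Im}\Omega$ is nef, and it has degree zero exactly on the curves contracted by $\rho$.
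\item[\rm (2)] The analytic germ of $X$ at $\bigoplus F_j^{\oplus m_j}$ is the germ at the origin of the affine quiver variety of the Ext-quiver of the $F_j$, with dimension vector $(m_j)$. A simple summand of dimension vector $(d_j)$ of a nearby representation corresponds to a stable summand of class $\sum d_jv(F_j)$.
\end{enumerate}
\end{thm}

Two local models will be important. Let $\mathcal S_3$ be the nilpotent cone of $\mathfrak{sl}_3$. Let $\mathcal S_5$ be the Slodowy slice in the nilpotent cone of $\mathfrak{sl}_5$ at an element of Jordan type $(3,2)$. They have dimensions $6$ and $4$. The universal cover of the regular nilpotent orbit of $\mathfrak{sl}_p$ induces a quasi-\'etale cover $\mathcal Y_p\to\mathcal S_p$, whose group is the center $\mu_p$ of $\SL_p$.

\begin{thm}[\cite{LS,BK} for $p=3$, \cite{BBF} for $p=5$]\label{local}
The cone $\mathcal Y_p$ has exactly one singular point, and its link is simply connected. The cone $\mathcal Y_3$ is the closure of the minimal nilpotent orbit of $G_2$, on which $\mu_3$ acts as the center of the subgroup $\SL_3\subset G_2$.
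\end{thm}

It follows that $\pi_1(\mathcal S_p^\reg)=\mu_p$. These singularities are mild. Indeed, the reductive centralizer of the base point of the slice is $\SL_3$ or $\C^*$. It is connected, acts on $\mathcal Y_p$, and contains $\mu_p$. So the links of $\mathcal Y_p$ and $\mathcal S_p$ have the same rational cohomology, and nilpotent cones are rational homology manifolds \cite{BoM}. A mild singularity is factorial, because it is rational and its link has $H^2(-,\Z)=0$.

Finally we need two results on finite groups and finite geometries.

\begin{thm}[Cohen--Wales, \cite{CW}]\label{g2}
A finite subgroup of $G_2(\C)$ is conjugate to a subgroup of $\SL_3\rtimes\Z/2$, of $\mathrm{SO}_4$, or of a group $2^3\cdot\PSL_3(2)$, or else is isomorphic to one of
\[
\mathrm{PGL}_2(7),\quad \PSL_2(8),\quad \PSL_2(13),\quad \PSU_3(3),\quad G_2(2)=\Aut\PSU_3(3).
\]
\end{thm}

A \emph{generalized quadrangle of order $(9,3)$} is a geometry with ten points on each line and four lines through each point, subject to two conditions. Two points lie on at most one line, and a point outside a line is collinear with exactly one point of that line.

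\begin{thm}[Dixmier--Zara, Cameron; see {\cite[5.3.2 and 8.1]{PT}}]\label{gq}
The only generalized quadrangle of order $(9,3)$ consists of the points and lines of the Hermitian surface in $\mathbb P^3(\F_9)$. Its automorphisms fixing all points collinear with a given point form a group of order three, the unitary transvections with that center. These groups generate $\PSU_4(3)$.
\end{thm}

\section{Proof of the Main Theorem}

Steps 1 to 5 treat both dimensions together and prove (1) and (2). Steps 6 to 8 prove (3). We put
\[
(n,p,m,P)=(2,\,5,\,5,\,A_4)\qquad\text{or}\qquad(3,\,3,\,10,\,A_2\oplus A_2),
\]
where the lattice $P$ is positive definite. In a negative definite lattice we write $|x|^2=-(x,x)$.

\begin{proof}[Proof of Theorem \ref{main}]\leavevmode

\step{1}{The lattice}

Take the negative definite Niemeier lattice with root system $A_4^6$, respectively $A_2^{12}$ \cite[Chapter 16]{CS}. Its glue code is a self-dual code over $\F_p$ of minimum weight $4$, respectively $6$. In the second case it is the ternary Golay code. Write the root lattice as $R\oplus P(-1)$, where
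\[
R=R_1\oplus\dots\oplus R_m,\qquad R_i\cong A_{p-1}(-1).
\]
Let $N$ be the orthogonal complement of $P(-1)$. It has rank $20$, and its roots are those of $R$.

The code $C=N/R\subset\F_p^m$ consists of the glue words vanishing in the last coordinate, respectively the last two. It has dimension $2$, respectively $4$. Its dual is obtained from the glue code by deleting these coordinates. Hence
\begin{equation}\label{distance}
\text{every nonzero word of $C^\perp$ has weight at least $n+1$.}
\end{equation}

The discriminant forms of $P$ and $P(-1)$ are isomorphic, by $a\mapsto2a$ on $\F_5$ and by $(a,b)\mapsto(a+b,a-b)$ on $\F_3^2$. We can therefore glue $N$ to $P$, and obtain an even unimodular lattice $\Lambda$ of signature $(4,20)$.

Let $v\in P$ be a root if $n=2$, and a sum of roots of the two summands if $n=3$. Then $v^2=2n-2$. Choose a root $\beta\in P$ with $(v,\beta)=1$. If $av+x\in\Lambda$ with $a\in\Q$ and $x\in N_\Q$, then pairing with $\beta$ gives $a\in\Z$. Thus $\Z v\oplus N$ is primitive in $\Lambda$. Since $\Lambda$ is unimodular,
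\begin{equation}\label{div}
(e,v^\perp)=\Z\quad\text{for every primitive } e\in N.
\end{equation}

Put $h=(2n-2)\beta-v$, which is orthogonal to $v$. Give $\Lambda$ a Hodge structure of K3 type whose transcendental lattice is the rank two lattice $P\cap\langle v,h\rangle^\perp$. Choose a root $\gamma\in R_m$ and put $w=\beta+\gamma$. Then $w^2=0$ and $(v,w)=1$, so $\langle v,w\rangle$ is a hyperbolic plane. There is a projective K3 surface $S$ with $H^2(S,\Z)\cong\langle v,w\rangle^\perp$. We identify $\Lambda$ with its Mukai lattice so that $v=(1,0,1-n)$.

\step{2}{The contraction and its singularities}

Choose $r\in N$ not orthogonal to any root, and call a root $\alpha$ positive if $(r,\alpha)>0$. For a small rational $\varepsilon>0$ put
\[
\Omega=-(v+\varepsilon r)\pm ih.
\]
The algebraic classes with real central charge are the classes $av+x\in\Z v\oplus N$. If such a class has square at least $-2$, then $|x|^2\leq2+(2n-2)a^2$. So for $\varepsilon$ small, the number
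\[
-(\Omega,av+x)=(2n-2)a+\varepsilon(r,x)
\]
has the sign of $a$ whenever $a\neq0$. In particular $\Omega$ is not orthogonal to any algebraic $(-2)$-class. We obtain $\tau$ and $\rho:M\to X$ as in Theorem \ref{moduli}. We choose the sign of the identification $H^2(M,\Z)=v^\perp$ so that $h$ is nef.

Consider the stable objects of the same phase as $v$. They have $a\geq0$, and if $a=0$ their class is a positive root. A semistable object whose class is a simple root $\alpha$ is therefore stable; call it $S_\alpha$. Two non-isomorphic stable objects of the same phase have Mukai pairing $\dim\operatorname{Ext}^1\geq0$. It follows that a stable object of square $-2$ is determined by its class. It also follows that the $S_\alpha$ are the only stable objects with $a=0$, because any other positive root pairs negatively with some simple root.

A point of $X$ thus has the form
\[
F\oplus\bigoplus_\alpha S_\alpha^{\oplus m_\alpha},\qquad v(F)=v-x,\qquad x=\sum m_\alpha\alpha\in R,
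\]
with $F$ stable. The inequalities $(v-x,\alpha)\geq0$ and $(v-x)^2\geq-2$ say that $x$ is dominant and $|x|^2\leq2n$. Let $\theta_i$ be the highest root of $R_i$. There are two cases.

\medskip
{\bf Case 1:} $x=\sum_{i\in I}\theta_i$ with $|I|\leq n$.

For each $i\in I$, the object $F$ and the $S_\alpha$ with $\alpha\in R_i$ form a cycle of length $p$ in the Ext-quiver. All multiplicities are one. The germ of $X$ is
\begin{equation}\label{orbifold}
(\C^2/\mu_p)^{|I|}\times\C^{2n-2|I|},
\end{equation}
with one factor of type $A_{p-1}$ for each $i\in I$.

\medskip
{\bf Case 2:} $x$ lies in a single $R_i$ and $|x|^2=2n$.

In the usual coordinates, $x=(1,1,0,-1,-1)$ if $p=5$, and $x=(2,-1,-1)$ or $(1,1,-2)$ if $p=3$. We regard $F$ as a framing vertex. For $p=5$ we get the $A_4$ quiver with dimension vector $(1,2,2,1)$ and framing $(0,1,1,0)$. For $p=3$ we get, up to symmetry, the $A_2$ quiver with dimension vector $(2,1)$ and framing $(3,0)$. By \cite{Maf}, the germ of $X$ is that of $\mathcal S_p$.

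\medskip
We call the points of Case 2 \emph{special}. Each vector $x$ of Case 2 gives exactly one point. Indeed, a semistable object of class $v-x$ exists. One of its stable factors has class $v-x'$, where $x'$ is in the above list and $x'-x$ is a sum of positive roots. This forces $x'=x$, so the object is stable, and it is unique since its square is $-2$. Hence there are $5$ special points if $n=2$, and $20$ if $n=3$.

The local models show that $X$ is normal and that the stable locus $U=X^\reg$ is dense. So $\rho$ is birational. It is the contraction defined by the nef and big class $h$, and $X$ is a projective symplectic variety.

Let $\Sigma_i$ be the closure of the locus where $x=\theta_i$. It has pure codimension two, and it is nonempty by the local model at a special point. The singular locus of $X$ is $\bigcup\Sigma_i$.

\step{3}{The cover}

A prime divisor $E$ is contracted by $\rho$ if and only if $(E,h)=0$, that is, $E\in N$. Write $E=ke$ with $e$ primitive and $k>0$. By Theorem \ref{markman}(1) and (\ref{div}), $k|e|^2$ divides $2$. So $E$ is a root.

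Conversely, every root of $R$ is effective up to sign, by Theorem \ref{markman}(2). Its components are contracted because $h$ is nef. The contracted divisors are linearly independent, so they form a basis of simple roots of $R$.

The resolution $\rho$ is crepant, so over a general point of the singular locus it is the minimal resolution of a transversal $A_{p-1}$ singularity. The class of a general fiber of $E\to\rho(E)$ is proportional to $(E,-)$ \cite[Section 6]{Ma}. Thus divisors over different components of the singular locus are orthogonal, and there are at most $m$ components. It follows that each $\Sigma_i$ is irreducible, and that the divisors over it are the simple roots of one summand of $R$. We renumber the $\Sigma_i$ so that this summand is $R_i$, and call the divisors $E_{i,1},\dots,E_{i,p-1}$.

Since $M$ is simply connected and $N$ is primitive in $H^2(M,\Z)$,
\[
G:=H_1(U,\Z)=R^*/N^*=\operatorname{Hom}(C,\F_p).
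\]
This group has order $25$, respectively $81$. Let $g_i\in G$ be the $i$-th coordinate function on $C$. A meridian of any $E_{i,j}$ generates $\langle g_i\rangle$. By (\ref{distance}), any $n$ of the $g_i$ are linearly independent.

Let $f:Y\to X$ be the normalization of $X$ in the maximal abelian cover of $U$. It is quasi-\'etale with group $G$, so $Y$ is a projective symplectic variety.

At a point of type (\ref{orbifold}), the local fundamental group of $U$ is $\mu_p^{|I|}$. Its factors map onto $|I|\leq n$ different groups $\langle g_i\rangle$, so it injects into $G$. Hence $Y$ is smooth over this point.

At a special point of $\Sigma_i$, the local fundamental group is $\mu_p$. It contains a meridian, so it maps isomorphically onto $\langle g_i\rangle$. Hence there are $|G|/p$ points of $Y$ above it, each with germ $\mathcal Y_p$.

Therefore $Y$ has $5\cdot5=25$, respectively $20\cdot27=540$, singular points, and all of them are mild.

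\step{4}{Irreducibility}

The links of $Y$ are simply connected. So $\pi_1(Y^\reg)=\pi_1(Y)$, and every quasi-\'etale cover of $Y$ is \'etale.

Let $\tilde Y\to Y$ be a cover as in Theorem \ref{general}(1). Its singular locus is finite and nonempty, so the product has only one factor. This factor is singular and carries a two-form, hence it is irreducible symplectic. The reflexive forms on both $\tilde Y$ and $Y$ are then spanned by the powers of $\sigma$. Thus $\chi(\mathcal O_{\tilde Y})=n+1=\chi(\mathcal O_Y)$, and the \'etale cover has degree one. So $Y$ is irreducible symplectic, and Theorem \ref{general}(2) completes the proof of (1).

\step{5}{The second Betti number}

Put $V=H^2(X,\Q)=H^2(Y,\Q)^G$. Since $X$ has rational singularities, $V$ embeds in the three-dimensional space $N^\perp\subset H^2(M,\Q)$. Its complexification contains $\sigma$, $\bar\sigma$ and $h$. Hence $V=N^\perp$, and on $M$ we can write $q^\vee=q_V^\vee+q_N^\vee$. We claim that
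\begin{equation}\label{c2Y}
c_2(Y^\reg)=\frac{p+1}{p}\,q_V^\vee\qquad\text{in } H^4(Y^\reg,\Q).
\end{equation}

Let $X^\circ\subset X$ be the open set of points of Case 1 with $|I|\leq1$. It is an orbifold, and its complement has codimension four. It suffices to prove the corresponding identity for the orbifold class $c_2^{\rm orb}$ in $H^4(X^\circ,\Q)$. There we have
\begin{equation}\label{push}
\rho_*c_2(M)=c_2^{\rm orb}+\Big(p-\frac1p\Big)\sum_i[\Sigma_i],\qquad\quad
\rho_*q_N^\vee=(p-1)\sum_i[\Sigma_i].
\end{equation}

For the first formula, choose Hermitian metrics on the resolution and on the orbifold which agree outside a neighborhood of the singular locus. The difference of their second Chern forms defines a class with supports in that locus. Its coefficient along $\Sigma_i$ is computed on a transversal slice. It is the Euler number $p$ of the minimal resolution of $\C^2/\mu_p$, minus the orbifold Euler number $1/p$.

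For the second formula, $\rho_*(E_{i,j}E_{i,k})$ is $[\Sigma_i]$ times the intersection number of the two exceptional curves on a slice. This number is $(E_{i,j},E_{i,k})$. Contracting with the inverse Gram matrix gives the rank $p-1$ of $R_i$.

In both dimensions, (\ref{c2}) says that $c_2(M)=\frac{p+1}{p}q^\vee$. Since $\frac{p+1}{p}(p-1)=p-\frac1p$, the terms $[\Sigma_i]$ in (\ref{push}) cancel. This proves (\ref{c2Y}).

Let $Y_t$ be a small locally trivial deformation of $Y$, with symplectic form $\sigma_t$. The family of pairs $(Y_t,Y_t^\reg)$ is topologically trivial, so (\ref{c2Y}) holds on $Y_t^\reg$. Let $Z_t\to Y_t$ be a resolution which is an isomorphism over $Y_t^\reg$. The class $c_2(Z_t)-\frac{p+1}{p}q_V^\vee$ is supported over finitely many points. Its product with a class of positive degree from $Y_t$ is therefore zero, and
\[
\frac{p+1}{p}\int_{Y_t}q_V^\vee\,\sigma_t^n\,\bar\sigma_t^{\,n-2}
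=\int_{Z_t}c_2(Z_t)\,\sigma_t^n\,\bar\sigma_t^{\,n-2}=0.
\]
The last integral vanishes for reasons of type.

By the Fujiki relations, the forms of $Y$ and $M$ are proportional on $V$. Let $\pi_V$ be the orthogonal projection of $H^2(Y,\C)$ onto $V_\C$. As $q(\sigma_t)=0$, the polarized Fujiki relation shows that the integral on the left is a nonzero multiple of
\[
q(\pi_V\sigma_t)\,q(\sigma_t,\bar\sigma_t)^{n-2}.
\]
By Theorem \ref{general}(3), the nonzero quadratic form $q\circ\pi_V$ vanishes on an open subset of the irreducible quadric $q=0$. It is therefore a multiple of $q$. Comparing ranks gives $b_2(Y)=3$.

The variety $Y$ is factorial, and it is terminal because it is symplectic with singular locus of codimension at least four. So it has no crepant resolution, and by Theorem \ref{general}(4) it has no smoothing. The form $q$ is positive definite on every locally trivial deformation. A Lagrangian fibration would give a nonzero real class $x$ with $x^{2n}=0$, which is impossible. This proves (2).

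\step{6}{The visible symmetries}

From now on $n=3$. Let $\Aut_s(Y)$ be the group of symplectic automorphisms of $Y$. It is finite, since $Y$ has Picard number one and is not uniruled.

The isometries of the Niemeier lattice preserving a basis of simple roots form the group $2.M_{12}$ of signed permutations preserving the Golay code \cite{CS}. We take a basis containing the $E_{i,j}$. The stabilizer in $M_{12}$ of each of the last two coordinates has commutator subgroup the alternating group $\mathfrak A_6$, which is transitive on the other ten. Commutators have trivial signs on the two fixed coordinates. So we obtain a group $\mathfrak A_6$ of isometries which fixes $P(-1)$ pointwise and permutes the $R_i$ transitively.

This group acts trivially on $N^*/N$, so its action on $N$ extends to $\Lambda$ by the identity on $P$. The extension fixes $h$ and permutes the $E_{i,j}$, hence it preserves $\mathcal F_M$. By Theorem \ref{markman}(3) it is induced by birational symplectic maps of $M$. These fix $h$, so they are automorphisms of $X$. They are determined by their action on cohomology, because $\Aut(M)$ acts faithfully on $H^2(M,\Z)$ for manifolds of $K3^{[n]}$ type. They lift to $Y$, and we obtain
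\begin{equation}\label{visible}
1\to G\to\tilde G\to\mathfrak A_6\to1,\qquad \tilde G\subset\Aut_s(Y).
\end{equation}
The group $\tilde G$ permutes the subgroups $\langle g_i\rangle$ transitively.

We call the conjugates of $\langle g_1\rangle$ in $\Aut_s(Y)$ \emph{axes}, and the conjugates of $G$ \emph{lines}. By Step 3, the stabilizer in $G$ of a singular point is one of the $\langle g_i\rangle$. Hence:
\begin{enumerate}
\item[(a)] Each line contains exactly ten axes, and each singular point is fixed by exactly one of them. Each axis fixes exactly $54$ singular points.
\end{enumerate}

\step{7}{A hidden symmetry}

The goal of this step is the following statement.
\begin{enumerate}
\item[(b)] For each $i$ there are four lines containing $\langle g_i\rangle$, one of them $G$, such that two axes other than $\langle g_i\rangle$ taken from two different ones never commute.
\end{enumerate}
By (\ref{visible}) we may take $i=10$. Put $Y'=Y/\langle g_{10}\rangle$. Let $R'=R_1\oplus\dots\oplus R_9$, and let $N'$ be its saturation in $N$. The code $N'/R'$ has order $27$, and its dual has minimum weight at least $3$. Therefore
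\begin{equation}\label{minnorm}
|x|^2\geq2\quad\text{for every nonzero }x\in N'^*.
\end{equation}

\medskip
\emph{Comparison with a Hilbert scheme.}
By the choice of $w$, the lattice $N'$ lies in the N\'eron--Severi group of $S$. Choose a class $D$ in this group which lies in the positive cone of $M$, is orthogonal to $N'$, and is not orthogonal to any root of $S$ outside $N'$. Change the marking of $S$ by a sign and by reflections, so that $D$ is nef and the $18$ roots $E_{i,j}$ with $i\leq9$ are the classes of the curves it contracts. The contraction $\bar S$ has nine $A_2$ points. The marking gives an isometry
\[
\psi:H^2(\Hilb^3(S),\Z)\to H^2(M,\Z)
\]
as in Theorem \ref{markman}(3).

Let $\mathcal B$ be the intersection of the positive cone of $M$ with $N'^\perp$. Suppose that a mirror $e^\perp$ of $\mathcal W$ meets $\mathcal B$ without containing it. Put $k=-(e,e)\geq2$, with $e$ primitive, and let $e'$ be the projection of $e$ to $N'_\Q$. Then $e-e'$ has negative square, so $|e'|^2<k$. On the other hand $2e'/k\in N'^*$. If $e'\neq0$, then (\ref{minnorm}) gives $|e'|^2\geq k^2/2\geq k$. Hence $e'=0$. So the elements of $\mathcal W$ fixing $N'$ pointwise act transitively on the chambers into which these mirrors cut $\mathcal B$.

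The closure of $\mathcal F_M$ contains an open subset of $\mathcal B$ near $h$. The closure of $\psi(\mathcal F_{\Hilb^3(S)})$ contains one near $D$. Indeed, the only exceptional prime divisors of $\Hilb^3(S)$ orthogonal to $D$ are the Hilbert--Chow divisor and the $18$ divisors of subschemes meeting a contracted curve. Both chambers lie on the positive side of the $18$ roots. So an element of $\mathcal W$ fixing $N'$ maps the second chamber to the first. We obtain a birational map
\[
\Hilb^3(S)\dashrightarrow M
\]
which is an isomorphism in codimension one and takes these $18$ divisors to the $E_{i,j}$ with $i\leq9$.

The complement of these divisors has first homology of order $27$, and $Y'$ is birational to its maximal abelian cover. Hence $Y'$ is birational to the maximal abelian cover of $\Hilb^3(\bar S^\reg)$.

\medskip
\emph{A torus quotient.}
By Barth's theorem \cite{Ba}, a K3 surface with nine $A_2$ points is the quotient of a complex torus by an automorphism of order three. Write $\bar S=A/\mu_3$ and $A=\C^2/L_A$. The lattice $L_A$ is a free module of rank two over $\Z[\omega]$, where $\omega=e^{2\pi i/3}$. The group $\Pi=L_A\rtimes\mu_3$ has abelianization
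\[
\Pi^{\rm ab}=L_A/(1-\omega)L_A\times\mu_3,
\]
of order $27$. The symmetric product $\Sym^3\bar S$ is the quotient of $\C^6$ by $\Pi^3\rtimes\mathfrak S_3$. The sum homomorphism $\Pi^3\rtimes\mathfrak S_3\to\Pi^{\rm ab}$ is trivial on $\mathfrak S_3$. So it defines an abelian cover of degree $27$ which is \'etale over $\Sym^3(\bar S^\reg)$. This cover must be birational to $Y'$.

The kernel of the sum homomorphism is $(L\otimes_{\Z[\omega]}L_A)\rtimes H$. Here
\[
L=\{(a_0,a_1,a_2)\in\Z[\omega]^3:\ a_0+a_1+a_2\equiv0\bmod\sqrt{-3}\},
\]
and $H$ is the group of order $54$ of monomial matrices whose nonzero entries lie in $\mu_3$ and have product one. Thus $Y'$ is birational to $J/H$, where $J$ is the abelian sixfold $L\otimes_{\Z[\omega]}A$.

The group $G/\langle g_{10}\rangle$ acts on $J/H$ through affine maps. For $i\leq9$ the element $g_i$ is a rotation of one factor about a point over a cusp. Modulo $H$, its linear part is $d^{\pm1}$, where $d=\operatorname{diag}(\omega,1,1)$. Now consider the unitary matrix
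\[
\varphi=\frac1{\sqrt{-3}}\begin{pmatrix}1&1&1\\1&\omega&\omega^2\\1&\omega^2&\omega\end{pmatrix}.
\]
It has finite order and maps the generators $(1,-1,0)$, $(1,0,-1)$, $(\sqrt{-3},0,0)$ of $L$ into $L$. So it acts on $J$.

The group $H$ is generated by the transposition of $a_1$ and $a_2$ and by the Heisenberg group $H_0$ of order $27$. The latter is generated by the cyclic shift and $\operatorname{diag}(1,\omega,\omega^2)$. The matrix $\varphi$ commutes with the transposition and, up to inversion, interchanges the two generators of $H_0$. Hence it normalizes $H$ and acts on $J/H$.

\medskip
\emph{The map $\varphi$ is regular on $Y'$.}
As a representation of the unitary group, $H^1(J,\C)$ is the sum of two copies of $\C^3$ and two copies of its dual. The representation $\C^3$ of $H$ is irreducible and not self-dual. So $H^2(J,\C)^H$ is fixed by the whole unitary group. In particular $\varphi$ fixes the symplectic form and acts trivially on $\operatorname{Cl}(J/H)_\Q$.

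Crepant divisors over a symplectic quotient correspond to conjugacy classes of pairs consisting of a group element and a codimension two component of its fixed locus. The elements of $H$ with such a component are its nine reflections, which are conjugate. The fixed locus of the transposition is the kernel of the map $J\to A$ induced by $a_1-a_2$, since $(0,1,-1)$ is primitive in $L$. This kernel is connected, because $a_1-a_2:L\to\Z[\omega]$ is surjective. So there is exactly one crepant divisor over $J/H$.

Let $Z\to Y'$ be a $\Q$-factorial terminalization \cite{BCHM}. Birational minimal models are isomorphic in codimension one. Comparing $Z$ with a terminalization of $J/H$, we see that $\varphi$ acts on $Z$ as an isomorphism in codimension one, and trivially on $\operatorname{Cl}(Z)_\Q$. An exceptional divisor $E$ of $Z\to Y'$ has $h^0(kE)=1$ for all $k>0$, so $\varphi$ preserves it. Thus $\varphi$ acts on $Y'$ as an isomorphism in codimension one which fixes an ample class. It is therefore an automorphism.

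By Step 4, $Y\to Y'$ restricts to the universal cover of the smooth locus of $Y'$. Hence $\varphi$ lifts to an element $\tilde\varphi\in\Aut_s(Y)$ normalizing $\langle g_{10}\rangle$.

\medskip
\emph{Proof of {\rm (b)}.}
The normalizer of $H$ acts on $H_0/\mu_3\cong\F_3^2$. The group $H$ acts by $\pm1$, the matrix $d$ by a transvection, and $\varphi$ by an element of order four of $\SL_2(3)$. Taking linear parts gives a surjection
\[
\langle G,\tilde\varphi\rangle\longrightarrow\PSL_2(3)\cong\mathfrak A_4.
\]
It maps $G$, and each $\langle g_i\rangle$ with $i\leq9$, onto one subgroup of order three. The four subgroups of order three of $\mathfrak A_4$ are conjugate, and no two of them commute. Four conjugates of $G$ in $\langle G,\tilde\varphi\rangle$ lying over them have the property stated in (b).

\step{8}{Identification of the group}

\emph{The stabilizer of a singular point.}
Let $y$ be a singular point, fixed by $g_i$, and let $K\subset\Aut_s(Y)$ be its stabilizer. The group $K$ acts on the projectivized tangent cone. This is the adjoint variety of $G_2$, whose automorphism group is $G_2(\C)$ \cite{De}.

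The map $K\to G_2(\C)$ is injective. To see this, expand $\sigma$ in homogeneous terms on the cone $\mathcal Y_3$. The terms extend to the blow-up of the vertex, and the adjoint variety has no holomorphic two-forms, so all weights are positive. Both $\sigma^3$ and the cube of the Kostant--Kirillov form generate the canonical sheaf at $y$, and the latter has weight three. Hence $\sigma$ has a nonzero term of weight one. An element of the kernel acts on the tangent space by a scalar $t$ and multiplies this term by $t$. So $t=1$, and the element is trivial because it has finite order.

We know three things about $K$.
\begin{enumerate}
\item[(i)] Every axis in $K$ is conjugate in $G_2(\C)$ to the center of $\SL_3$, by Theorem \ref{local}. Its fixed space in the seven-dimensional representation is a line.
\item[(ii)] $K$ contains two axes which do not commute. This follows from (a), applied to the four lines through $\langle g_j\rangle$ given by (b) for some $j\neq i$.
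\item[(iii)] $K$ contains a group $Q$ of order $27$ in which $g_i$ is central, with $Q/\langle g_i\rangle\cong(\Z/3)^2$.
\end{enumerate}
For (iii), take a Sylow $3$-subgroup of $\mathfrak A_6$ fixing $i$. It fixes both special points of $\Sigma_i$. We let $Q$ be the stabilizer of $y$ in its preimage in $\tilde G$.

In $\SL_3\rtimes\Z/2$, the only subgroup of order three whose fixed space is a line is the center of $\SL_3$. So (ii) excludes this case of Theorem \ref{g2}.

For $\mathrm{SO}_4=(\SL_2\times\SL_2)/\pm1$, the seven-dimensional representation is $(\C^2\otimes\C^2)\oplus(\C\otimes\Sym^2\C^2)$. By (i), all axes would lie in the second factor. By (ii), the image of $K$ in the second $\PSL_2$ would be $\mathfrak A_4$, $\mathfrak S_4$ or $\mathfrak A_5$, whose Sylow $3$-subgroups have order three. Then $Q/\langle g_i\rangle$ would embed in the first $\PSL_2$ and be cyclic, contrary to (iii).

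Of the remaining groups in Theorem \ref{g2}, only two have order divisible by $27$. Thus $K$ is $\PSU_3(3)$ or $G_2(2)$, of order $6048$ or $12096$. Both have $28$ Sylow $3$-subgroups, with distinct centers of order three. By (iii) and its conjugates, these centers are exactly the axes fixing $y$. By (a), the total number of axes is
\[
540\cdot28/54=280.
\]

\medskip
\emph{The quadrangle.}
For each $i$, statement (b) gives three lines through $\langle g_i\rangle$ other than $G$. They contain $27$ further axes, which commute with $g_i$ and with no $g_j$ for $j\neq i$. The resulting ten sets of $27$ axes are therefore disjoint. Together with the ten axes of $G$, they account for all $280$.

It follows that the axes commuting with $g_i$ are exactly those on the four lines of (b). Since lines are abelian, there is no other line through $\langle g_i\rangle$. Two of these four lines share no second axis, and every axis outside $G$ is collinear with exactly one axis of $G$. All lines are conjugate, so the axes and lines form a generalized quadrangle of order $(9,3)$.

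Let $\Gamma\subset\Aut_s(Y)$ be generated by the axes. It acts on the quadrangle by conjugation. An axis fixes every axis collinear with it. It acts nontrivially by (ii), since a group of order three which normalizes another one centralizes it. By Theorem \ref{gq}, the image of $\Gamma$ is $\PSU_4(3)$, of order $540\cdot6048$.

The stabilizer $\Gamma_y$ contains the $28$ axes in $K$, so it is $\PSU_3(3)$ or $G_2(2)$. The orbit of $y$ has at most $540$ elements. Hence the kernel of $\Gamma\to\PSU_4(3)$ has order at most two, and is central. As $\Gamma_y$ has trivial center, it embeds in $\PSU_4(3)$. The latter has no subgroup of index $270$ \cite{Atlas}. Therefore $\Gamma_y=\PSU_3(3)$, and $|\Gamma|\leq540\cdot6048$.

We conclude that $\Gamma\cong\PSU_4(3)$ and that the orbit of $y$ consists of all $540$ singular points. This proves (3).
\end{proof}

\end{document}
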